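\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oL}{\overline{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\co}{\colon}

\begin{document}

\title{Sphere boundaries of Dehn fillings via Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Groves, Manning and Sisto: if a group is hyperbolic relative to free abelian subgroups and has Bowditch boundary $S^2$, then its sufficiently long Dehn fillings with two-ended peripheral quotients are hyperbolic groups with boundary $S^2$. Torsion is allowed. The proof compares the Rips complexes of the cusped spaces before and after filling, and needs no description of the kernel as a free product.
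\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cannon Conjecture asserts that every hyperbolic group with boundary $S^2$ acts geometrically on $\mathbb{H}^3$. (A proof has recently been announced \cite{OAI}; we make no use of it.) Its counterpart for cusped manifolds predicts that a group which is hyperbolic relative to free abelian subgroups, with Bowditch boundary $S^2$, is Kleinian. The two statements are linked by group theoretic Dehn filling \cite{Osi07,GM08}. Groves, Manning and Sisto deduced the second from the first by viewing a relatively hyperbolic group as a limit of its fillings \cite[Corollary 1.4]{GMS}. To do so they had to identify the boundaries of these fillings, which is the main theorem of their paper \cite[Theorem 1.2]{GMS}. Our purpose is to give a short proof of that theorem. As in \cite{GMS}, the groups in a relatively hyperbolic pair are finitely generated.

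\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $G$ be hyperbolic relative to a family $\mcP=\{P_1,\dots,P_n\}$ of free abelian subgroups, with $\partial(G,\mcP)\cong S^2$. Every sufficiently long filling $\oG=G(N_1,\dots,N_n)$ in which all the $P_i/N_i$ are virtually infinite cyclic is a hyperbolic group, and $\partial\oG\cong S^2$.
\end{restatable}

The original proof exhausts the kernel $K$ of $G\to\oG$ by finitely generated free products, using a variant of the windmills of \cite{DGO}. It then exhibits $\partial\oG$ as a limit of uniformly linearly connected spheres, shows that the limit is planar, and excludes the Sierpinski carpet. This approximation of the boundary applies to other fillings too \cite[Theorem 1.1]{GMS}. We neither use nor reprove it.

When $G$ is torsion-free and each $P_i/N_i$ is infinite cyclic, later work provides a second route. The pair $(G,\mcP)$ is a PD$(3)$ pair \cite{TW,MW}. Petrosyan and Sun show, in the orientable case, that $\oG$ is then a PD$(3)$ group \cite[Theorem B]{PS}, and such a hyperbolic group has boundary $S^2$ \cite{BM,Bes}. The middle step, like Wang's earlier computation of the relative cohomology of a filling \cite{Wang}, rests on the \emph{Cohen--Lyndon property}: $K$ is the free product of a specified family of conjugates of the $N_i$. This is a substantial theorem in its own right; see \cite[Theorem 4.8]{GMS} and \cite{Sun}.

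We take from \cite{Wang,PS} the plan of carrying duality through the filling. The main simplification is that the Cohen--Lyndon property can be replaced by the observation that simplices of a Rips complex lift (Proposition \ref{prop:excision}). We also avoid having to identify the connecting map in the exact sequence of the filled pair. Finally, we work over $\bQ$ and recognize the sphere directly, so that torsion needs no separate treatment.

Besides basic facts about (relatively) hyperbolic groups and cohomology, we quote the Dehn filling theorem, the Cartan--Hadamard theorem, two results of Bestvina and Mess on boundaries of hyperbolic groups, and Bing's characterization of $S^2$. These are stated as Theorems \ref{thm:filling}, \ref{thm:CH}, \ref{thm:BM} and \ref{thm:Bing}.

\subsection{Sketch proof of Theorem \ref{thm:main}}
The cusped spaces of $G$ and of its long fillings share a hyperbolicity constant, so a single Rips parameter makes all their Rips complexes contractible. (Coulon \cite{Cou11} combined the Cartan--Hadamard theorem with Rips complexes in a similar way to prove asphericity results.) Once the filling is long compared to this parameter, the Rips complex for $\oG$ is the quotient by $K$ of the one for $G$, except deep in the horoballs.

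This comparison computes the homology of $K$. Since $\partial(G,\mcP)$ is a sphere, it also yields an exact sequence
\[ 0\to H^1(\oG;\bQ\oG)\to V\to V\to H^2(\oG;\bQ\oG)\to 0, \]
where $V$ is the permutation module on the peripheral cosets of $\oG$. By malnormality the middle map is a scalar on each orbit of cosets, and by north--south dynamics none of the scalars is zero. It follows that $\partial\oG$ has the rational cohomology of $S^2$. A form of Alexander duality then shows that circles separate $\partial\oG$ and finite sets do not, and Bing's theorem applies.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and recalls background. The Rips complexes are compared in Section \ref{sec:excision}, the cohomology of $\partial\oG$ is computed in Section \ref{sec:cohomology}, and the sphere is recognized in Section \ref{sec:sphere}. Section \ref{sec:proof} assembles the proof. For completeness, Appendix \ref{app} proves two known statements from Section \ref{sec:prelim} in the generality we need.

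\section{Preliminaries}\label{sec:prelim}

\subsection{Chain complexes}
Coefficients are in $\bQ$ unless others are shown. For compact spaces we use \v{C}ech cohomology $\check H^*$, and $\widetilde H^*$ is its reduced version. The coinvariants of a $K$--module $M$ are written $M_K$. Right modules are made into left modules by inversion.

Suppose that $G$ acts on a locally finite simplicial complex $Y$, freely on the vertices, and preserves a subcomplex $L$. Let $C_*(Y,L)$ be the complex of oriented relative chains, and $C^*_c(Y,L)$ the complex of finitely supported cochains vanishing on $L$. Each has a basis indexed by the simplices not in $L$. Their terms are sums of modules induced from finite subgroups, and so are projective over $\bQ G$. In particular, if $Y$ is contractible then $C_*(Y)$ is a projective resolution of $\bQ$. If only finitely many orbits of simplices are not in $L$, then both complexes are bounded, and by \cite[VIII.7.4]{Bro}
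\begin{equation}\label{eq:hom}
C^*_c(Y,L)\cong\Hom_G(C_*(Y,L),\bQ G).
\end{equation}

\begin{lemma}\label{lem:resolution}
A bounded chain complex of projective modules whose homology is $M$ in degree $0$, and zero in all other degrees, is chain homotopy equivalent to every projective resolution of $M$.
\end{lemma}
\begin{proof}
If the lowest nonzero term has negative degree, then the differential onto it splits, and we can remove that term by discarding a contractible summand. After finitely many steps a projective resolution remains, and any two of these are homotopy equivalent.
\end{proof}

\subsection{Rips complexes}
Graphs are connected, simplicial and locally finite, with edges of length $1$. For a positive integer $\delta$, a graph is \emph{$\delta$--hyperbolic} if its geodesic triangles are $\delta$--thin in the sense of \cite[III.H.1]{BH}. Each side of a geodesic quadrilateral then lies within $2\delta$ of the other three, and
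\begin{equation}\label{eq:fourpoint}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}

Let $X$ be an infinite $\delta$--hyperbolic graph. The simplices of the \emph{Rips complex} $Y=\Rips(X)$ are the sets of vertices of diameter at most $4\delta$. This complex is locally finite, although its dimension may be infinite. It has a compactification $\hY=Y\cup\partial X$, in which points of $Y$ converge to $\xi\in\partial X$ exactly when the vertices of their simplices do. The next lemma goes back to Rips and to Bestvina--Mess \cite{BM}; see \cite{MW} for cusped spaces. A proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:rips}
With this notation:
\begin{enumerate}
\item\label{rips:contractible} $Y$ is contractible.
\item\label{rips:local} Every neighborhood $U\subseteq\hY$ of a point $\xi\in\partial X$ contains a neighborhood $U'$ of $\xi$ such that each compact subset of $U'\cap Y$ lies in a contractible subcomplex contained in $U$.
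\item\label{rips:formula} $H^j_c(Y)\cong\widetilde H^{j-1}(\partial X)$ for all $j$, equivariantly for automorphisms of $X$.
\end{enumerate}
\end{lemma}

Taking $X$ to be a Cayley graph of an infinite hyperbolic group $\Gamma$ and using \eqref{eq:hom}, we recover the Bestvina--Mess isomorphism of $\Gamma$--modules
\begin{equation}\label{eq:BM}
H^j(\Gamma;\bQ\Gamma)\cong\widetilde H^{j-1}(\partial\Gamma).
\end{equation}

\subsection{The cusped space}
Let $\mcP=\{P_1,\dots,P_n\}$ be a family of subgroups of $G$, with $n\geq 1$. Choose finite generating sets $S_i$ of $P_i$ and $S\supseteq\bigcup S_i$ of $G$. The \emph{cusped space} $X$ of \cite{GM08} has vertices $(g,i,t)$, where $g\in G$, $1\le i\le n$ and $t\in\bZ_{\ge0}$, and where $(g,i,0)$ is identified with $g$. We call $t$ the \emph{depth}. Whenever the two vertices are distinct, an edge joins
\begin{itemize}
\item $g$ to $gs$, for $s\in S$;
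\item $(g,i,t)$ to $(g,i,t+1)$;
\item $(g,i,t)$ to $(gp,i,t)$, for $p\in P_i$ of $S_i$--length at most $2^t$.
\end{itemize}
Edges of the second kind are \emph{vertical}. For fixed $i$, the edges of the last two kinds lying over a coset $gP_i$ form a \emph{horoball}. In its own path metric a horoball is hyperbolic with a universal constant, and its boundary is one point \cite[Theorem 3.8, Lemma 3.11]{GM08}. The group $G$ acts freely on the vertices of $X$, with finitely many orbits at each depth.

The pair $(G,\mcP)$ is \emph{relatively hyperbolic} when $X$ is hyperbolic, and then $\partial(G,\mcP)=\partial X$. We need three standard properties of such pairs. An infinite $P_i$ acts properly and cocompactly on the complement of its fixed point in $\partial X$ \cite{Bow}. The family $\mcP$ is \emph{almost malnormal}: $P_i\cap gP_jg^{-1}$ is finite unless $i=j$ and $g\in P_i$ \cite[Proposition 2.36]{Osi06}. If every $P_i$ is hyperbolic, so is $G$ \cite[Corollary 2.41]{Osi06}.

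\subsection{Dehn fillings}
Let $(G,\mcP)$ be relatively hyperbolic. Given subgroups $N_i\trianglelefteq P_i$, let $K$ be the normal closure of their union in $G$. The corresponding \emph{filling} is $\oG=G(N_1,\dots,N_n)=G/K$, and we write $\oP_i$ for the image of $P_i$. A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_i$ avoid a certain finite subset of $G\setminus\{1\}$.

\begin{theorem}[{\cite[Theorem 1.1]{Osi07}; see also \cite{GM08}}]\label{thm:filling}
Let $F\subseteq G\setminus\{1\}$ be finite. For sufficiently long fillings, $K\cap F=\emptyset$, $K\cap P_i=N_i$ for all $i$, and $\oG$ is hyperbolic relative to $\oP_1,\dots,\oP_n$.
\end{theorem}

Let $\oX$ be the cusped space of the filling, built from the images of $S$ and the $S_i$. The natural simplicial map $q\co X\to\oX$ preserves depth, and on vertices it is the quotient by $K$. Edge paths lift, so that for vertices $x,y$
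\[ d(qx,qy)=\min_{k\in K}d(x,ky). \]

\begin{cor}\label{cor:displacement}
Let $\rho>0$. For sufficiently long fillings, $d(x,kx)>\rho$ for all $k\in K\setminus\{1\}$ and all vertices $x$ of depth at most $\rho$.
\end{cor}
\begin{proof}
As $K$ is normal, it is enough to consider the finitely many vertices $(1,i,t)$ with $t\le\rho$. Let $F$ consist of the nontrivial elements moving one of them by at most $\rho$.
\end{proof}

The following is \cite[Proposition 2.3]{AGM}. Since it is stated there for torsion-free groups, we include a proof in Appendix \ref{app}.

\begin{prop}\label{prop:uniform}
There is a $\delta$ such that $X$ is $\delta$--hyperbolic, and so is $\oX$ for all sufficiently long fillings.
\end{prop}

\section{Rips complexes of long fillings}\label{sec:excision}

In this section $(G,\mcP)$ is any relatively hyperbolic pair. Fix $\delta$ as in Proposition \ref{prop:uniform}, and put $D=4\delta$.

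\begin{assume}\label{assume}
The filling is long enough that $\oX$ is $\delta$--hyperbolic, that $K\cap P_i=N_i$ for all $i$, and that Corollary \ref{cor:displacement} holds with $\rho=3D$.
\end{assume}

No further condition on the length of the filling will be imposed. Let $Y=\Rips(X)$ and $\oY=\Rips(\oX)$; both are contractible. Call a vertex \emph{shallow} if its depth is less than $D$, and let $L\subseteq Y$ and $\oL\subseteq\oY$ be the subcomplexes spanned by the remaining vertices. A simplex which is not in $L$ has a shallow vertex, so there are finitely many $G$--orbits of such simplices. The same holds for $\oL$ and $\oG$.

\begin{lemma}\label{lem:horoballs}
The components of $L$ are contractible and correspond equivariantly to the cosets in $\bigsqcup_i G/P_i$. The same is true of $\oL$ and $\bigsqcup_i\oG/\oP_i$. Moreover $H^j_c(Y,L)\cong\widetilde H^{j-1}(\partial X)$ as $G$--modules.
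\end{lemma}
\begin{proof}
Let $B$ be the part of a horoball lying at depth at least $D$. Distinct subgraphs of this kind are at least $2D$ apart, so no simplex meets two of them.

We check that $B$ is isometrically embedded (compare \cite[Lemma 3.26]{GM08}). The vertical rays from two vertices $x,y\in B$ are geodesics, and they eventually become adjacent or equal. Hence a geodesic from $x$ to $y$ stays within $2\delta<D$ of $B$, and so inside the horoball. Replacing each depth $t$ by $\max\{t,D\}$ moves it into $B$ without increasing its length.

Thus $B$ is $\delta$--hyperbolic and spans a copy of $\Rips(B)$. Since $\partial B$ is a point, Lemma \ref{lem:rips} shows that $\Rips(B)$ is contractible and that $H^*_c(\Rips(B))=0$. The same argument applies in $\oX$. Finally $H^*_c(L)=0$, so $H^j_c(Y,L)\cong H^j_c(Y)\cong\widetilde H^{j-1}(\partial X)$.
\end{proof}

The next statement is a chain level form of the excision theorem \cite[Theorem A(ii)]{PS}.

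\begin{prop}\label{prop:excision}
The map $q$ induces isomorphisms of complexes of $\oG$--modules
\[ C_*(Y,L)_K\cong C_*(\oY,\oL)\qquad\text{and}\qquad C^*_c(Y,L)_K\cong C^*_c(\oY,\oL). \]
\end{prop}
\begin{proof}
Let $x\in X$ be a shallow vertex, and let $y,z$ be vertices within $D$ of $x$. If $k\in K$ and $d(y,kz)\le D$, then
\[ d(x,kx)\le d(x,y)+d(y,kz)+d(kz,kx)\le 3D, \]
so $k=1$. It follows that each vertex within $D$ of $qx$ has exactly one lift within $D$ of $x$, and that two such lifts are within $D$ of each other if and only if their images are. In other words, $q$ gives a dimension preserving bijection from the simplices containing $x$ to the simplices containing $qx$.

Consequently the simplices of $\oY$ not in $\oL$ correspond bijectively to the $K$--orbits of simplices of $Y$ not in $L$. These orbits are free, since an element which preserves a simplex moves its vertices by at most $D$. So $\sigma\mapsto q\sigma$ defines both isomorphisms in each degree. It commutes with the boundary because $q$ is simplicial, and with the coboundary because it matches the cofaces of $\sigma$ with those of $q\sigma$.
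\end{proof}

\begin{cor}\label{cor:kernel}
For $j\ge1$ there is an isomorphism of $\oG$--modules
\[ H_j(K)\cong\bigoplus_i\bQ\oG\otimes_{\bQ\oP_i}H_j(N_i). \]
\end{cor}
\begin{proof}
The sequence $0\to C_*(L)\to C_*(Y)\to C_*(Y,L)\to0$ splits in each degree, so it stays exact on taking $K$--coinvariants. The resulting sequence maps to the one for $(\oY,\oL)$, by an isomorphism on the last term. This gives a Mayer--Vietoris sequence
\[ H_{j+1}(\oY)\to H_j(C_*(L)_K)\to H_j(C_*(Y)_K)\oplus H_j(\oL)\to H_j(\oY). \]
For $j\ge1$ the terms involving $\oY$ and $\oL$ vanish, so
$H_j(C_*(L)_K)\cong H_j(C_*(Y)_K)=H_j(K)$.
Let $L_i$ be the component of $L$ corresponding to the coset $P_i$. Since $K\cap P_i=N_i$, we have
\[ C_*(L)_K=\bigoplus_i\bQ\oG\otimes_{\bQ P_i}C_*(L_i)=\bigoplus_i\bQ\oG\otimes_{\bQ\oP_i}C_*(L_i)_{N_i}. \]
As $L_i$ is contractible, the homology of $C_*(L_i)_{N_i}$ is $H_*(N_i)$.
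\end{proof}

\section{The filled boundary is a cohomology sphere}\label{sec:cohomology}

\begin{prop}\label{prop:cohomology}
Let $(G,\mcP)$ be as in Theorem \ref{thm:main}, with $n\ge1$. Consider a filling which satisfies Assumption \ref{assume} and in which each $P_i/N_i$ is virtually infinite cyclic. Then $\oG$ is hyperbolic and $\check H^*(\partial\oG)\cong \check H^*(S^2)$.
\end{prop}
\begin{proof}
The group $\oG$ is hyperbolic relative to the two-ended groups $\oP_i\cong P_i/N_i$, so it is infinite and hyperbolic.

Let $\Omega$ be the one-dimensional $G$--module $\check H^2(\partial X)$. Each $P_i$ acts properly and cocompactly on the complement of a point in $\partial X\cong S^2$, and acts freely since it is torsion-free. The quotient is a closed aspherical surface with abelian fundamental group, hence a torus. So $P_i\cong\bZ^2$, $N_i\cong\bZ$, and $P_i$ preserves orientation. In particular the $P_i$ act trivially on $\Omega$, and therefore so does $K$. Put
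\[ V=\bigoplus_i\bQ[\oG/\oP_i]. \]

\begin{claim}\label{claim:relative}
As a $\oG$--module, $H^j_c(\oY,\oL)$ is $\Omega$ for $j=3$, is $V$ for $j=2$, and is zero otherwise.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:relative}]
By Lemma \ref{lem:horoballs}, the only cohomology of the bounded complex of projectives $C^*_c(Y,L)$ is $\Omega$, in degree $3$. By Lemma \ref{lem:resolution}, $C^{3-*}_c(Y,L)$ is homotopy equivalent over $\bQ G$ to the resolution $C_*(Y)\otimes\Omega$. Taking $K$--coinvariants and applying Proposition \ref{prop:excision} gives
\[ H^{3-j}_c(\oY,\oL)\cong H_j(K)\otimes\Omega \]
(compare \cite[Corollary 1.5]{Wang}). Each $N_i$ is infinite cyclic and central in $P_i$, so Corollary \ref{cor:kernel} gives $H_1(K)\cong V$ and $H_j(K)=0$ for $j\ge2$. Lastly $V\otimes\Omega\cong V$, because each $\oP_i$ acts trivially on $\Omega$.
\end{proof}

Apply $\Hom_{\oG}(-,\bQ\oG)$ to the exact sequence of complexes of projectives
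\[ 0\to C_*(\oL)\to C_*(\oY)\to C_*(\oY,\oL)\to0. \]
By Lemma \ref{lem:horoballs} and \eqref{eq:hom}, the associated long exact sequence is
\[ \cdots\to H^j_c(\oY,\oL)\to H^j(\oG;\bQ\oG)\to\bigoplus_iH^j(\oP_i;\bQ\oG)\to H^{j+1}_c(\oY,\oL)\to\cdots. \]
Write $\oP_i=T_i\times\langle g_i\rangle$ with $T_i$ finite. Then $H^*(\oP_i;\bQ\oG)$ is the cohomology of the two-term complex $g_i-1\co(\bQ\oG)^{T_i}\to(\bQ\oG)^{T_i}$. This is $\bQ[\oG/\oP_i]$ in degree $1$ and zero otherwise. Hence $H^3(\oG;\bQ\oG)\cong\Omega$, the higher groups vanish, and there is an exact sequence of $\oG$--modules
\[ 0\to H^1(\oG;\bQ\oG)\to V\xrightarrow{\ \phi\ }V\to H^2(\oG;\bQ\oG)\to0. \]
By \eqref{eq:BM}, the following claim completes the proof.

\begin{claim}\label{claim:iso}
The map $\phi$ is an isomorphism.
\end{claim}
Let $e_i\in V$ be the basis vector given by the coset $\oP_i$. The finite support of $\phi(e_i)$ is $\oP_i$--invariant. By almost malnormality, every basis vector other than $e_i$ has an infinite $\oP_i$--orbit. So $\phi(e_i)=\lambda_ie_i$ for some $\lambda_i\in\bQ$, and $\phi$ is multiplication by $\lambda_i$ on the $i$th summand.

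Suppose that $\lambda_i=0$. Then $g=g_i$ fixes a nonzero element of $\ker\phi\cong\widetilde H^0(\partial\oG)$. That is, there is a locally constant, nonconstant function $f\co\partial\oG\to\bQ$ such that $f\circ g-f$ is constant. Having infinite order, $g$ acts on $\partial\oG$ with north--south dynamics, with fixed points $g^\pm$. Evaluating at $g^+$ shows that $f\circ g=f$. Iterating $g$ and $g^{-1}$, we find that $f(\xi)=f(g^+)$ for $\xi\ne g^-$ and $f(\xi)=f(g^-)$ for $\xi\ne g^+$. But $\partial\oG$ has more than two points, since $\check H^2(\partial\oG)\cong\Omega\ne0$. So $f$ is constant, a contradiction.
\end{proof}

\section{Recognizing the sphere}\label{sec:sphere}

This section does not involve Dehn filling. Its goal is the following.

\begin{theorem}\label{thm:recognition}
If $\Gamma$ is a hyperbolic group and $\check H^*(\partial\Gamma;\bQ)\cong\check H^*(S^2;\bQ)$, then $\partial\Gamma$ is homeomorphic to $S^2$.
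\end{theorem}

For torsion-free groups and integer coefficients this comes from \cite{BM,Bes}. Our argument is a simple instance of coarse Alexander duality, for which see Kapovich--Kleiner \cite{KK}. We use two classical theorems; the second was also used to detect sphere boundaries by Beeker and Lazarovich \cite{BL}.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3]{BM}}]\label{thm:BM}
Let $\Gamma$ be an infinite hyperbolic group, and let $Y$ be the Rips complex of a Cayley graph of $\Gamma$, with $\delta$ sufficiently large.
\begin{enumerate}
\item $\hY$ is a compact metrizable absolute retract, and $\partial\Gamma$ is a Z--set in it.
\item\label{BM:lc} If $\partial\Gamma$ is connected and has no cut point, then it is locally connected.
\end{enumerate}
\end{theorem}

Composing a contraction of $\hY$ with a homotopy which instantly pushes $\hY$ off the Z--set, we obtain a contraction
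\begin{equation}\label{eq:contraction}
h\co\hY\times[0,1]\to\hY,\qquad h_0=\mathrm{id},\qquad h_t(\hY)\subseteq Y\ \text{ for }t>0.
\end{equation}

\begin{theorem}[Bing \cite{Bing}]\label{thm:Bing}
Let $Z$ be a compact, connected, locally connected metric space with more than one point. If every simple closed curve separates $Z$ and no pair of points does, then $Z\cong S^2$.
\end{theorem}

\begin{lemma}\label{lem:alexander}
Let $\Gamma$ be as in Theorem \ref{thm:recognition}, and let $A$ be a closed subset of $Z=\partial\Gamma$. Then $Z\setminus A$ is disconnected if and only if $\check H^1(A)\ne0$.
\end{lemma}
\begin{proof}
Take $Y$ as in Theorem \ref{thm:BM}. Let $C^A_*$ and $C_A^*$ be the complexes of possibly infinite chains and cochains on $Y$ whose supports accumulate at no point of $Z\setminus A$. The lemma follows from three claims.

\begin{claim}\label{claim:PD}
$H^1(C_A^*)\cong H_2(C^A_*)$.
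\end{claim}
Let $\Omega=\check H^2(Z)$. By Lemmas \ref{lem:rips} and \ref{lem:resolution}, the complexes $C_c^{3-*}(Y)$ and $C_*(Y)\otimes\Omega$ are homotopy equivalent over $\bQ\Gamma$. Choose a generator of $\Omega$, and so identify the second complex with $C_*(Y)$. The two chain maps and the two homotopies then commute with $\Gamma$ up to scalars. There are finitely many orbits of simplices, so each of these four maps sends a simplex to a combination of simplices a uniformly bounded distance away. They therefore extend to infinite sums, satisfying the same identities, and create no new accumulation points of supports. Thus $C_A^{3-*}$ is homotopy equivalent to $C_*^A$.

\begin{claim}\label{claim:H1}
$H^1(C^*_A)$ is the space of locally constant functions $Z\setminus A\to\bQ$, modulo constants.
\end{claim}
As $Y$ is contractible, every $1$--cocycle is $df$ for a function $f$ on the vertices, unique up to a constant. By Lemma \ref{lem:rips}\eqref{rips:local}, vertices near a point of $Z$ are joined by edge paths near that point. So $df\in C^1_A$ if and only if $f$ is constant near each $\xi\in Z\setminus A$. These constant values define a locally constant function $f_\infty$ on $Z\setminus A$, which vanishes exactly when $f\in C^0_A$.

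It remains to see that every locally constant function $u$ on $Z\setminus A$ occurs. Fix a metric on $\hY$, and for each vertex $v$ choose a nearest point $p(v)\in Z$. Set $f(v)=u(p(v))$ if $p(v)\notin A$, and $f(v)=0$ otherwise. If $v\to\xi$ then $p(v)\to\xi$, so $f$ equals $u(\xi)$ near each $\xi\in Z\setminus A$, as required.

\begin{claim}\label{claim:H2}
$H_2(C_*^A)$ is the dual vector space $\check H^1(A)^\vee$.
\end{claim}
Consider the directed set of subcomplexes $E\subseteq Y$ for which $E\cup A$ is compact. The complex $C^A_*$ is the union of the complexes $C_c^*(E)^\vee$ of infinite chains on these subcomplexes, so $H_2(C^A_*)=\varinjlim H^2_c(E)^\vee$. The compact pair $(E\cup A,A)$ gives an exact sequence, natural in $E$,
\[ \check H^2(E\cup A)^\vee\to H^2_c(E)^\vee\to\check H^1(A)^\vee\to\check H^1(E\cup A)^\vee. \]
By \eqref{eq:contraction}, the compact set $h((E\cup A)\times[0,1])$ meets $Z$ only in $A$. So the simplices which meet this set generate another member $E'\supseteq E$ of the directed set, and the inclusion $E\cup A\to E'\cup A$ is null-homotopic. The two outer terms thus vanish in the direct limit. This proves the claim and the lemma.
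\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
The space $\partial\Gamma$ has more than one point, since $\check H^2(\partial\Gamma)\ne0$. Apply Lemma \ref{lem:alexander} to sets $A$ with at most two elements: $\partial\Gamma$ is connected, and no point or pair of points separates it. By Theorem \ref{thm:BM}\eqref{BM:lc} it is locally connected. By Lemma \ref{lem:alexander} again, every simple closed curve separates it. Now apply Theorem \ref{thm:Bing}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\mainthm*

\begin{proof}
If $n=0$ then $\oG=G$ and there is nothing to prove. Otherwise, Theorem \ref{thm:filling}, Corollary \ref{cor:displacement} and Proposition \ref{prop:uniform} show that all sufficiently long fillings satisfy Assumption \ref{assume}. For those in which every $P_i/N_i$ is virtually infinite cyclic, Proposition \ref{prop:cohomology} says that $\oG$ is hyperbolic and that $\partial\oG$ has the rational cohomology of $S^2$. By Theorem \ref{thm:recognition}, $\partial\oG\cong S^2$.
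\end{proof}

\appendix

\section{Two facts about \texorpdfstring{$\delta$}{delta}--hyperbolic graphs}\label{app}

\subsection{The Rips complex and its compactification}
The contraction below is that of Rips; compare \cite[III.$\Gamma$.3.23]{BH} and \cite[Section 2.1]{MW}.

\begin{proof}[Proof of Lemma \ref{lem:rips}]
Call a finite set $W$ of vertices \emph{star-shaped} about $o\in W$ if it contains the vertices of every geodesic from $o$ to a point of $W$. We show by induction on its size that $W$ spans a contractible subcomplex. Let $v\in W$ be farthest from $o$. If $d(o,v)\le2\delta$, then $W$ spans a simplex. Otherwise let $v'$ be the vertex at distance $2\delta$ from $v$ on a geodesic $[o,v]$. If $u\in W$ and $d(u,v)\le4\delta$, then \eqref{eq:fourpoint} gives
\begin{align*}
d(u,v')+d(o,v)&\le\max\{d(u,o)+d(v',v),\ d(u,v)+d(v',o)\}+2\delta\\
&\le d(o,v)+4\delta.
\end{align*}
So the link of $v$ is a cone with apex $v'$, and deleting $v$ does not change the homotopy type. Since $W\setminus\{v\}$ is star-shaped, this completes the induction.

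Given a finite subcomplex of $Y$, choose a vertex $o$ of it. The geodesics from $o$ to its vertices make up a star-shaped set, so the subcomplex lies in a contractible one. This proves \eqref{rips:contractible}. If $z$ lies on a geodesic $[x,y]$, then Gromov products at any basepoint satisfy $(x|z)\ge(x|y)$. Hence geodesics joining vertices near $\xi$ stay near $\xi$, and the same construction proves \eqref{rips:local}.

For \eqref{rips:formula}, let $\iota\co Y\to\hY$ be the inclusion. The stalk of the direct image sheaf $R^j\iota_*\bQ$ at a point is $\varinjlim H^j(U\cap Y)$, over the open neighborhoods $U$ of that point. We claim that this is $\bQ$ for $j=0$ and zero for $j>0$. At points of $Y$ this follows from local contractibility. At points of $\partial X$ it follows from \eqref{rips:local}: the inclusion $U'\cap Y\to U\cap Y$ is zero on reduced homology, and hence on reduced rational cohomology. So Leray's theorem \cite[IV.6]{Bre} gives $\check H^*(\hY)\cong H^*(Y)$, and $\hY$ is acyclic. The connecting map $\widetilde H^{j-1}(\partial X)\to H^j_c(Y)$ of the compact pair $(\hY,\partial X)$ is therefore an isomorphism, and it is equivariant by naturality.
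\end{proof}

\subsection{Uniform hyperbolicity}
It is remarked in \cite{GMS} that Proposition \ref{prop:uniform} can be obtained from the Cartan--Hadamard theorem of Delzant and Gromov \cite{DG}. We need only the following qualitative form of \cite[Theorem A.1]{Cou14}.

\begin{theorem}\label{thm:CH}
For all $\nu$ and $\ell$ there are $r$ and $\delta$ with the following property. Suppose that the fundamental group of a graph is normally generated by loops of length at most $\ell$, and that the set of vertices within $r$ of any given vertex embeds isometrically in a $\nu$--hyperbolic graph. Then the graph is $\delta$--hyperbolic.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $\nu$ be a hyperbolicity constant for $X$ which is at least the universal constant for horoballs. Since $X$ is hyperbolic, $\pi_1(X)$ is normally generated by loops of length at most some $\ell$ \cite[III.H.2.6]{BH}. Take $r$ and $\delta\ge\nu$ from Theorem \ref{thm:CH}, and consider a filling which satisfies Corollary \ref{cor:displacement} with $\rho=4r$. We verify the two hypotheses for $\oX$.

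Let $x$ be a vertex of $X$. If its depth exceeds $2r$, then geodesics between vertices within $r$ of $qx$ stay in a single horoball of $\oX$, so these vertices embed isometrically in that horoball. If its depth is at most $2r$, then for $y,z$ within $r$ of $x$ and $k\in K\setminus\{1\}$ we have
\[ d(y,kz)\ge d(x,kx)-2r>2r\ge d(y,z). \]
So $q$ maps the vertices within $r$ of $x$ isometrically onto those within $r$ of $qx$.

Let $\Pi$ be the quotient of $\pi_1(\oX,1)$ obtained by killing all loops of length at most $\ell$. For $k\in K$, let $\psi(k)\in\Pi$ be the class of the image of an edge path in $X$ from $1$ to $k$. By the choice of $\ell$ this is a well-defined homomorphism, and it is onto because edge paths lift. Now $K$ is generated by the elements $k=gpg^{-1}$ with $p\in N_i\setminus\{1\}$. For large $t$, the vertex $x=(g,i,t)$ is joined to $kx=(gp,i,t)$ by an edge, which $q$ collapses. Follow a path $\alpha$ from $1$ to $x$, then this edge, and then the reverse of $k\alpha$. The image in $\oX$ is a path followed by its reverse, so $\psi(k)=1$. Hence $\Pi$ is trivial.
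\end{proof}

\begin{thebibliography}{GMS19}

\bibitem[AGM09]{AGM}
I.~Agol, D.~Groves, and J.~F. Manning.
Residual finiteness, QCERF and fillings of hyperbolic groups.
{\em Geom. Topol.}, 13(2):1043--1073, 2009.

\bibitem[Bes96]{Bes}
M.~Bestvina.
Local homology properties of boundaries of groups.
{\em Michigan Math. J.}, 43(1):123--139, 1996.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
{\em Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem[Bin46]{Bing}
R.~H. Bing.
The Kline sphere characterization problem.
{\em Bull. Amer. Math. Soc.}, 52(8):644--653, 1946.

\bibitem[BL18]{BL}
B.~Beeker and N.~Lazarovich.
Detecting sphere boundaries of hyperbolic groups.
{\em Geom. Topol.}, 22(1):439--470, 2018.

\bibitem[BM91]{BM}
M.~Bestvina and G.~Mess.
The boundary of negatively curved groups.
{\em J. Amer. Math. Soc.}, 4(3):469--481, 1991.

\bibitem[Bow12]{Bow}
B.~H. Bowditch.
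Relatively hyperbolic groups.
{\em Internat. J. Algebra Comput.}, 22(3):1250016, 2012.

\bibitem[Bre97]{Bre}
G.~E. Bredon.
{\em Sheaf theory}. Second edition, Springer, 1997.

\bibitem[Bro82]{Bro}
K.~S. Brown.
{\em Cohomology of groups}. Springer, 1982.

\bibitem[Cou11]{Cou11}
R.~Coulon.
Asphericity and small cancellation theory for rotation families of groups.
{\em Groups Geom. Dyn.}, 5(4):729--765, 2011.

\bibitem[Cou14]{Cou14}
R.~Coulon.
On the geometry of Burnside quotients of torsion free hyperbolic groups.
{\em Internat. J. Algebra Comput.}, 24(3):251--345, 2014.

\bibitem[DG08]{DG}
T.~Delzant and M.~Gromov.
Courbure m\'esoscopique et th\'eorie de la toute petite simplification.
{\em J. Topol.}, 1(4):804--836, 2008.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin.
Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces.
{\em Mem. Amer. Math. Soc.}, 245(1156), 2017.

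\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning.
Dehn filling in relatively hyperbolic groups.
{\em Israel J. Math.}, 168:317--429, 2008.

\bibitem[GMS19]{GMS}
D.~Groves, J.~F. Manning, and A.~Sisto.
Boundaries of Dehn fillings.
{\em Geom. Topol.}, 23(6):2929--3002, 2019. arXiv:1612.03497.

\bibitem[KK05]{KK}
M.~Kapovich and B.~Kleiner.
Coarse Alexander duality and duality groups.
{\em J. Differential Geom.}, 69(2):279--352, 2005.

\bibitem[MW20]{MW}
J.~F. Manning and O.~H. Wang.
Cohomology and the Bowditch boundary.
{\em Michigan Math. J.}, 69(3):633--669, 2020.

\bibitem[Ope26]{OAI}
OpenAI.
A modulus proof of Cannon's conjecture.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Osi06]{Osi06}
D.~V. Osin.
Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems.
{\em Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem[Osi07]{Osi07}
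D.~V. Osin.
Peripheral fillings of relatively hyperbolic groups.
{\em Invent. Math.}, 167(2):295--326, 2007.

\bibitem[PS24]{PS}
N.~Petrosyan and B.~Sun.
Cohomology of group theoretic Dehn fillings II.
{\em Adv. Math.}, 437, 2024. arXiv:1908.01290.

\bibitem[Sun20]{Sun}
B.~Sun.
Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems.
{\em J. Algebra}, 542:277--307, 2020.

\bibitem[TW20]{TW}
B.~Tshishiku and G.~Walsh.
On groups with $S^2$ Bowditch boundary.
{\em Groups Geom. Dyn.}, 14(3):791--811, 2020.

\bibitem[Wan18]{Wang}
O.~H. Wang.
A spectral sequence for Dehn fillings.
arXiv:1806.09470, 2018.

\end{thebibliography}

\end{document}
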